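\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\p}{{+}}
\newcommand{\n}{{-}}
\newcommand{\Main}{\texttt{MainBijection}}

\title[Generalized Cauchy identities, peaks and valleys]
{Generalized Cauchy identities, peaks and valleys: a short bijective proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
\'Sniady proved the generalized Cauchy identities by a bijection between
certain ordered planar trees and generalized parking functions. We give a
short proof of his theorem. The bijection is written as a single rewriting
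rule on words, and the rule is invertible because a nonempty Catalan
sequence has one more peak than it has valleys.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Toy example}
Both sides of the Cauchy identity
\[
2^{2l}=\sum_{p+q=l}\binom{2p}{p}\binom{2q}{q}
\]
count simple objects. On the left we have the subsets of
$\{1,\dots,2l+1\}$ with at most $l$ elements. On the right we have the
labelings by $1,\dots,2l+1$ of cross-shaped trees in which the labels
decrease from the center along two arms of length $p$ and increase along
two arms of length $q$. A walk around such a cross, started at the end of
a decreasing arm, makes $l$ ascents, $l$ descents, $l$ ascents and $l$
descents. The generalized identities concern longer patterns of this kind.

\subsection{Quotient trees}\label{subsec:quotient}
Let $\epsilon=(\epsilon(1),\dots,\epsilon(2r))$ be a sequence of signs
$\p,\n$, which we read as $\pm1$ when taking sums. Consider a polygon with
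vertices $v_1,\dots,v_{2r}$, and orient its $j$-th side from $v_{j+1}$ to
$v_j$ if $\epsilon(j)=\p$ and from $v_j$ to $v_{j+1}$ otherwise. A pairing
$\sigma$ of the sides is \emph{compatible} with $\epsilon$ if it always
joins opposite signs. As in \cite{PartI}, all pairings are non-crossing.
Gluing the paired sides along their arrows gives an oriented planar tree
$T_\sigma$ with $r+1$ vertices, rooted at $v_1$. A total order on its
vertices is \emph{compatible} with the orientations if every arrow points
to its smaller end.

Forgetting the arrows, $\sigma\mapsto T_\sigma$ is the classical bijection
between non-crossing pairings and rooted planar trees: the polygon becomes
the walk around the tree, and $\sigma$ joins the two passages along each
edge. If we label each vertex by its rank, a compatible pair $(\sigma,<)$
is therefore the same thing as
\begin{quote}
a rooted planar tree, labeled bijectively by $1,\dots,r+1$, such that the
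$j$-th step of the walk around it leads to a larger label exactly when
$\epsilon(j)=\p$.
\end{quote}

\subsection{Generalized Cauchy identities}
We write $\bar u$ for the sequence $u$ with all signs changed. Fix positive
integers $l_1\leq\dots\leq l_m$, put $L=l_1+\dots+l_m+1$, and define
\[
\epsilon_0=\text{the empty sequence},\qquad
\epsilon_i=\p^{l_i}\;\overline{\epsilon_{i-1}}\;\n^{l_i}
\quad(1\leq i\leq m).
\]
If all $l_i$ equal $l$, then $\epsilon_m=(\p^l\,\n^l)^m$. The Cauchy
identity is the case $m=2$ of the following statement.

\begin{theorem}[Generalized Cauchy identity \cite{Multinomial}]
\label{theo:cauchy}
If $l_1=\dots=l_m=l$, then the number of compatible pairs $(\sigma,<)$ for
$\epsilon_m$ is $m^{ml}$.
\end{theorem}

\subsection{Historical overview}
Dykema and Haagerup \cite{DH} conjectured Theorem~\ref{theo:cauchy} as a
formula for moments of the quasinilpotent DT-operator. The case $l=1$ is
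the enumeration of alternating ordered trees, due to Chauve, Dulucq and
Rechnitzer \cite{CDR}. The general case was proved by \'Sniady
\cite{Multinomial} through a differential recursion for polynomials
attached to the trees, and again by Aagaard and Haagerup \cite{AH} through
the amalgamated $R$-transform.

The work closest to ours is the bijective proof of \'Sniady \cite{PartI}.
His algorithm \Main{} repeatedly reglues and relabels a tree. Its
correctness is established by characterizing the intermediate states of two
nested loops and constructing a backward transformation for each. Je\.z and
\'Sniady \cite{PartII} then derived the same bijection from a differential
calculus on formal linear combinations of graphs and ordered sets.

\subsection{Overview of this article}
We give a new proof of the main theorem of \cite{PartI}.

\begin{theorem}[The main result]\label{theo:main}
The algorithm of Section~\ref{subsec:algorithm} is a bijection between
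\begin{enumerate}
\item[$(\alpha)$] the pairs $(\sigma,<)$ formed by a pairing compatible
with $\epsilon_m$ and a compatible total order on the vertices of
$T_\sigma$;
\item[$(\beta)$] the decompositions $\{1,\dots,L\}=B_1\sqcup\dots\sqcup B_m$
into possibly empty sets such that
\[
|B_1|+\dots+|B_i|\leq l_1+\dots+l_i\qquad(1\leq i\leq m-1).
\]
\end{enumerate}
Putting $a_k=j$ for $k\in B_j$ identifies $(\beta)$ with
\begin{enumerate}
\item[$(\gamma)$] the sequences $(a_1,\dots,a_L)\in\{1,\dots,m\}^L$ which,
for each $i<m$, have at most $l_1+\dots+l_i$ terms not exceeding $i$.
\end{enumerate}
\end{theorem}

Three ingredients come from the earlier papers. The matching of a leaf with
the next bay (here, of a peak with the next valley) and the passage from
$\epsilon_i$ to $\epsilon_{i-1}$ by trimming and reversal are from
\cite{PartI}. Our operation of opening a tree is modeled on the derivative
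of \cite{PartII}, which contracts an edge at the root.

What is new is that we leave the opened edges unglued and unlabeled, and
compare the remaining trees with a moving level $t$. All intermediate
states are then described by one equation, $c_t(X)=w$, and each step is
visibly a bijection. There is no relabeling, no auxiliary order and no case
analysis of tree shapes, and nothing cancels.

Section~\ref{sec:bijection} defines the algorithm, and
Sections~\ref{sec:sweep} and~\ref{sec:main} prove Theorem~\ref{theo:main}.
Section~\ref{sec:comparison}, which the proof does not need, checks that
our map equals \Main. Thus the theorem of \cite{PartI} is recovered in its
literal form.

\section{The main bijection}\label{sec:bijection}

\subsection{Words of signs and trees}
From now on a \emph{tree} is a rooted planar tree labeled by distinct
integers, and a \emph{forest} is a finite, possibly empty, sequence of
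trees. We write $a[F]$ for the tree whose root has label $a$ and carries
the forest $F$. A one-vertex tree is written simply as $a$.

\begin{definition}
A \emph{word} is a finite sequence $X$ of letters, each of which is a sign
or a tree, with no label occurring twice. For a \emph{level}
$t\in[-\infty,\infty]$ which is not a label of $X$, the \emph{contour}
$c_t(X)$ is the sequence of signs obtained by keeping each sign of $X$ and
replacing each tree, recursively, by
\begin{equation}\label{eq:contour}
c_t\big(a[F]\big)=
\begin{cases}
\p\;c_a(F)\;\n & \text{if } a>t,\\
\n\;c_a(F)\;\p & \text{if } a<t.
\end{cases}
\end{equation}
We denote by $\X_t(w,S)$ the set of words with label set $S$ and with
$c_t(X)=w$.
\end{definition}

In other words, $c_t$ hangs each tree from a vertex labeled $t$ and records
the ascents and descents of the walk around it. By
Section~\ref{subsec:quotient}, the set $(\alpha)$ consists of the trees
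$a[F]$ with label set $\{1,\dots,L\}$ and $c_a(F)=\epsilon_m$.

\subsection{Catalan sequences, peaks and valleys}\label{subsec:peaks}
A sequence of signs is \emph{Catalan} if its partial sums are nonnegative
and its total sum is zero. Since $l_{i-1}\leq l_i$, induction shows that
the partial sums of $\epsilon_i$ lie in $[0,l_i]$. Hence every $\epsilon_i$
is Catalan.

The \emph{skeleton} of a word is what is left after deleting its trees. A
\emph{peak} of a word is a factor $\p F\n$ and a \emph{valley} is a factor
$\n F\p$, where $F$ is a forest. They correspond to the factors $\p\n$ and
$\n\p$ of the skeleton. We order them by their first letters; a peak and a
valley may share a sign. A nonempty Catalan sequence starts with $\p$ and
ends with $\n$. So in a word with such a skeleton they occur in the order
\begin{equation}\label{eq:alternate}
\text{peak, valley, peak, \dots, valley, peak.}
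\end{equation}

\subsection{The algorithm}\label{subsec:algorithm}
The \emph{step at $a$} acts on a word $X$ as follows.
\begin{itemize}
\item If $a$ is not the root of a letter of $X$, do nothing.
\item Otherwise \emph{open} that letter $a[F]$, that is, replace it by the
peak $\p F\n$. If there is a valley after this peak, replace the first such
valley $\n G\p$ by $a[G]$. If there is none, the label $a$ is
\emph{discarded}.
\end{itemize}
The \emph{sweep} performs the steps at all labels of $X$, in increasing
order. The \emph{$k$-turn} deletes the first $k$ and the last $k$ letters,
then changes every sign and replaces every label $a$ by $\bar a=-a$.

Put $k_i=l_i$ for $i<m$ and $k_m=l_m+1$. The algorithm is this:
\begin{quote}
Regard a tree from $(\alpha)$ as a one-letter word. For $i=m,\dots,1$,
perform a sweep, let $B_i$ be the set of absolute values of the labels it
discards, and perform the $k_i$-turn. Return $(B_1,\dots,B_m)$.
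\end{quote}

For example, take $m=2$, $l_1=l_2=2$ and the tree $1[3[5\,2\,4]]$.
\[
\begin{array}{l|l|c}
\text{operation}&\text{result}&\text{discarded}\\ \hline
\text{step at }1&\p\;3[5\,2\,4]\;\n&1\\
\text{step at }2&\text{no change}&\\
\text{step at }3&\p\,\p\;5\;2\;4\;\n\,\n&3\\
\text{step at }4&\p\,\p\;5\;2\;\p\,\n\,\n\,\n&4\\
\text{step at }5&\p\,\p\,\p\,\n\;2\;\p\,\n\,\n\,\n,
  \ \text{ then }\ \p\,\p\,\p\;5[2]\;\n\,\n\,\n&\\
3\text{-turn}&\bar5[\bar2]&\\
\text{steps at }\bar5,\bar2&\p\,\p\,\n\,\n&\bar5,\bar2
\end{array}
\]
The output is $B_1=\{2,5\}$, $B_2=\{1,3,4\}$.

\section{Correctness of the sweep}\label{sec:sweep}

Throughout this section $w$ is a Catalan sequence of length $2n$ and $S$ is
a finite set of integers.

\subsection{Statement of the result}

\begin{theorem}\label{theo:sweep}
If $|S|\leq n$, the sweep is a bijection
\[
\X_{-\infty}(w,S)\longrightarrow\bigsqcup_{S'\subseteq S}\X_{\infty}(w,S').
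\]
\end{theorem}

\subsection{A single step}

\begin{lemma}\label{lem:skeleton}
The skeleton of a word in $\X_t(w,S)$ is Catalan of length $2(n-|S|)$. In
particular, $\X_t(w,S)$ is empty if $|S|>n$.
\end{lemma}

\begin{proof}
By \eqref{eq:contour}, a tree with $r$ vertices contributes to $w$ a factor
of length $2r$ and sum zero. The skeleton arises by deleting these factors,
so it has sum zero and each of its partial sums is a partial sum of $w$.
\end{proof}

\begin{lemma}\label{lem:step}
If $|S|\leq n$ and $a\in S$, the step at $a$ is a bijection
\[
\X_{a-1/2}(w,S)\longrightarrow
\X_{a+1/2}(w,S)\;\sqcup\;\X_{a+1/2}(w,S\setminus\{a\}).
\]
\end{lemma}

\begin{proof}
Call a word \emph{active} if $a$ is the root of one of its letters. An
inactive word has the same contour at the levels $a-\frac12$ and
$a+\frac12$. So $\X_{a-1/2}(w,S)$ and $\X_{a+1/2}(w,S)$ have the same
inactive words, and the step fixes them. For the same reason the two sets
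$\X_{a\pm1/2}(w,S\setminus\{a\})$ are equal; call this set $\Y$.

If $a$ is not a label of the forest $F$, then $c_a(F)=c_{a\pm1/2}(F)$, and
\eqref{eq:contour} gives
\[
c_{a-1/2}\big(a[F]\big)=c_{a-1/2}(\p F\n),\qquad
c_{a+1/2}\big(a[F]\big)=c_{a+1/2}(\n F\p).
\]
Hence replacing $a[F]$ by $\p F\n$, respectively by $\n F\p$, gives
bijections
\begin{align*}
\{\text{active words of }\X_{a-1/2}(w,S)\}
 &\longleftrightarrow\{\text{words of $\Y$ with a marked peak}\},\\
\{\text{active words of }\X_{a+1/2}(w,S)\}
 &\longleftrightarrow\{\text{words of $\Y$ with a marked valley}\}.
\end{align*}
In these terms, the step moves the mark from a peak to the next valley, and
erases the mark if there is no next valley. By Lemma~\ref{lem:skeleton} and
$|S|\leq n$, every word of $\Y$ has a nonempty Catalan skeleton. By
\eqref{eq:alternate}, each of its valleys is therefore reached from exactly
one peak, and the unmarked word is reached from the last peak only.
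\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:sweep}]
Raise the level from $-\infty$ to $\infty$. Contours do not change while
the level stays between consecutive elements of $S$, and
Lemma~\ref{lem:step} applies each time it crosses one. By induction, for
$t\notin S$ the steps at the labels below $t$ map $\X_{-\infty}(w,S)$
bijectively onto the union of the sets $\X_t(w,S')$, where $S'\subseteq S$
contains all elements of $S$ above $t$. Take $t=\infty$.
\end{proof}

\section{Correctness of the main bijection}\label{sec:main}

\subsection{The turn}

\begin{lemma}\label{lem:turn}
For any sequence of signs $u$, the $k$-turn is a bijection
\[
\X_{\infty}(\p^k\,\bar u\,\n^k,\,S)\longrightarrow\X_{-\infty}(u,-S).
\]
\end{lemma}

\begin{proof}
At level $\infty$ the contour of every tree starts with $\n$ and ends with
$\p$. So the words on the left are exactly the words $\p^k\,Y\,\n^k$ with
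$Y\in\X_\infty(\bar u,S)$. Let $\bar Y$ be $Y$ with all signs and labels
negated. Induction on \eqref{eq:contour} gives
$c_{-t}(\bar Y)=\overline{c_t(Y)}$, so $Y\mapsto\bar Y$ is a bijection from
$\X_\infty(\bar u,S)$ to $\X_{-\infty}(u,-S)$.
\end{proof}

\subsection{From trees to sets}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
Put $w_i=\epsilon_i$ for $0\leq i<m$ and $w_m=\p\,\epsilon_m\,\n$. Then
$w_i$ is Catalan of length $2n_i$, where $n_i=k_1+\dots+k_i$, and
$w_i=\p^{k_i}\,\overline{w_{i-1}}\,\n^{k_i}$ for $i\geq1$. For
$S\subseteq\{1,\dots,L\}$ let
\[
\mathcal D_i(S)=\X_{-\infty}\big(w_i,\,(-1)^{m-i}S\big).
\]

Since $n_m=L$, a word in $\mathcal D_m(\{1,\dots,L\})$ has empty skeleton
by Lemma~\ref{lem:skeleton}. It is a single tree, because no nonempty
proper prefix of $w_m$ has sum zero. By \eqref{eq:contour}, then,
$\mathcal D_m(\{1,\dots,L\})$ is the set $(\alpha)$. At the other end,
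$\mathcal D_0(\emptyset)$ consists of the empty word alone.

If $|S|>n_i$, then $\mathcal D_i(S)$ is empty. If $|S|\leq n_i$ and
$i\geq1$, then by Theorem~\ref{theo:sweep} and Lemma~\ref{lem:turn} round
$i$ of the algorithm is a bijection
\[
\mathcal D_i(S)\longrightarrow\bigsqcup_{S'\subseteq S}\mathcal D_{i-1}(S'),
\]
and it records $B_i=S\setminus S'$. Composing the rounds, we obtain a
bijection from $(\alpha)$ onto the set of chains
\[
\{1,\dots,L\}=S_m\supseteq\dots\supseteq S_1\supseteq S_0=\emptyset,
\qquad |S_i|\leq n_i,
\]
with $B_i=S_i\setminus S_{i-1}$. As $n_i=l_1+\dots+l_i$ for $i<m$, the
resulting tuples $(B_1,\dots,B_m)$ are exactly those of $(\beta)$. The set
$(\gamma)$ is a restatement of $(\beta)$.
\end{proof}

\begin{remark}
The proof also gives the inverse map. Start from the empty word. For
$i=1,\dots,m$, undo the $k_i$-turn and go through the elements $a$ of
$(-1)^{m-i}(B_1\cup\dots\cup B_i)$ in decreasing order. If $|a|\in B_i$,
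replace the last peak $\p F\n$ by $a[F]$. If instead some letter is $a[G]$,
replace it by the valley $\n G\p$ and replace the preceding peak $\p F\n$
by $a[F]$.
\end{remark}

The count follows as in \cite{Multinomial,PartI} from Raney's lemma
\cite{Raney}, \cite[Section~7.5]{GKP}: if $m$ integers have sum $1$, then
exactly one of their $m$ cyclic shifts has all partial sums positive.

\begin{proof}[Proof of Theorem~\ref{theo:cauchy}]
There are $m^{ml+1}$ decompositions $B_1\sqcup\dots\sqcup B_m$ of
$\{1,\dots,ml+1\}$, and cyclic shifts of the indices split them into orbits
of size $m$. The integers $|B_m|-l,\dots,|B_1|-l$ have sum $1$, and the
condition in $(\beta)$ says that all their partial sums are positive. So
each orbit contains exactly one element of $(\beta)$.
\end{proof}

\section{Comparison with \'Sniady's algorithm}\label{sec:comparison}

\subsection{The algorithm \Main}
We recall its definition from \cite{PartI}. In round $i=m,\dots,1$ it acts
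on a labeled quotient tree for $\epsilon_i$. Let $\lhd$ be the order in
which the walk around the tree first visits the vertices. Let $V$ be the
subtree of those vertices from which the root can be reached along arrows.
\begin{enumerate}
\item[(a)] While $<$ and $\lhd$ disagree on $V$, take the least $D\in V$
such that they disagree on $U=\{x\in V:x\leq D\}$. Let $C$ be the
$\lhd$-successor of $D$ in $U$, let $A$ be the father of $C$, and let $B$
be the son of $A$ in $U$ just before $C$ (possibly $B=D$). Unglue the edges
$BA$ and $CA$ and glue their four sides in the other non-crossing way.
Distribute the labels of $A,B,C,D$ among the vertices that replace them,
increasingly along $\lhd$.
\item[(b)] Let $B_i$ be the set of original labels on $V$. Erase the labels
of $V$, unglue its edges, remove $l_i$ sides on either side of the root,
and reverse the arrows and the order of the labels.
\item[(c)] Glue the loose sides by matching $\p$ with $\n$ as brackets.
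Give the unlabeled vertices artificial labels, smaller than all the others
and increasing along $\lhd$.
\end{enumerate}

\subsection{The two maps coincide}

\begin{proposition}
The algorithm of Section~\ref{subsec:algorithm} and \Main{} have the same
output on every element of $(\alpha)$.
\end{proposition}

\begin{proof}
We record a reversal of the order by negating the labels. In round $m$, the
first step that changes the word discards the root label and creates an
outer pair of signs. These belong to no valley and stay in place until the
turn, so we start after this step and omit them. In every round $i$, the
current word $X$ then has contour $\epsilon_i$ at the current level $t$,
and the turn deletes $l_i$ signs at each end.

Build a tree $T(X)$ as follows. Glue the skeleton of $X$ as brackets into a
tree $W$, attach the trees of $X$ at the corners where they stand, and
orient the edges according to $\epsilon_i$. Label $W$ increasingly along
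$\lhd$, using artificial labels for as many vertices as $W$ had at the
start of the round (none if $i=m$), and then the labels discarded so far in
this round. Initially $T(X)$ is the input tree. We show that $T(X)$ follows
the tree of \Main.

We have $W\subseteq V$, and all labels of $W$ are below $t$. The set
$V\setminus W$ consists of the roots of letters of $X$ that exceed $t$,
together with the vertices reached from them by increasing paths. So if it
is nonempty, its least element $a$ is the next label at which the sweep
acts. Opening $a$ turns the skeleton into the walk around $W\cup\{a\}$,
with the leaf $a$ as the new peak.

If this is the last peak, then $a$ is $\lhd$-last in $W\cup\{a\}$, and the
two orders agree on this set. Thus (a) passes over $a$, while the sweep
discards it. The vertex $a$ joins $W$, and $T(X)$ does not change.

Otherwise $D=a$ and $U=W\cup\{a\}$. The first valley $\n G\p$ after the
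peak consists of the passages $B\to A$ and $A\to C$. Step (a) glues these
to each other, which creates a vertex carrying $G$. It also glues $A\to B$
to $C\to A$, which is the bracket matching of the skeleton with the valley
removed. The relabeling gives $a$ to the new vertex, gives the label of $C$
to the former leaf $D$, and moves no other label. Since $C$ directly
followed $D$ in $U$, the labels of the new $W$ again increase along $\lhd$.
The result is $T(X')$, where $X'$ is obtained from $X$ by the step at $a$.

When the sweep ends, $V=W$. So the loop (a) stops, and the original labels
on $V$ are the discarded ones. Step (b) recovers $X$ and performs the turn,
and step (c) builds $T(X)$ for the start of the next round.
\end{proof}

\end{document}
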